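\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wealth}{\mathcal{K}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dkl}{d_{\mathrm{KL}}}
\allowdisplaybreaks

\title{The Price of Adaptivity in Nonparametric Two-Sample Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
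A sequential two-sample test should stop early on easy alternatives without being told which alternative it faces. We determine how far this is possible, up to logarithmic factors, for distributions on $\reals^d$ with continuous marginals and for every level $\alpha\le 1/8$. The benchmark is an oracle that knows both distributions up to an increasing transformation of each coordinate. Its best expected sample size is within constant factors of $N$, the sample size of the most powerful rank test. Write $L=\log(1/\alpha)$. We construct a single test by betting, with polylogarithmic update time, whose expected stopping time is $\widetilde O(N^{5/4}/L^{1/4})$ against every alternative on the line. We prove that no sequential test can guarantee less than $\Omega(N^{5/4}/L^{1/4})$. In dimension $d\ge2$, the answer is $\min\{N^{1+3d/4}/L^{3/4},\,N^{(2d+4)/3}/L\}$ up to logarithmic factors, and the same test attains it. No smoothness is assumed, and no distance between distributions has to be chosen. The main tool is a multiscale inequality for the information contained in ranks. It also gives the price of adaptivity in symmetry testing.
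\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The \emph{two-sample problem} asks whether two streams of observations have the same distribution. A batch test must fix its sample size before it knows how hard this question is. Shekhar and Ramdas~\cite{SR} avoid that choice by betting against the null and stopping once the bettor is rich. They ask for tests that are valid over the whole null, are cheap to run, and have an expected stopping time that adapts to the instance, ideally in an optimal way.

Their stopping-time bounds depend on the distance between the two distributions in a metric fixed beforehand. Such a distance need not reflect how hard the instance is. For example, a change of units can make the Gaussian-kernel maximum mean discrepancy arbitrarily small, while the power of every rank test stays the same. Two basic questions therefore remain.
\begin{enumerate}
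\item[\textbf{(Q1)}] Is there one test whose expected stopping time, against \emph{every} alternative, is controlled by that of the best test designed for this alternative?
\item[\textbf{(Q2)}] If so, what is the smallest possible loss?
\end{enumerate}

The competitor cannot be told everything. Suppose that the cells of a very fine partition are divided at random between the two distributions. A test that knows the division needs $O(\log(1/\alpha))$ observations, while any fixed test needs more and more as the partition is refined. We withhold from the competitor only the scale on which each coordinate is measured. This is the classical invariance of the two-sample problem~\cite{Hoeffding,Lehmann}. On the line, it means that the competitor knows the entire ROC curve of the alternative. For this competitor, we answer both questions in every dimension.

\subsection{Betting on labels}
\label{subsec:labels}

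We observe i.i.d.\ pairs $(X_t,Y_t)\sim P\times Q$ and test $H_0:P=Q$ against $H_1:P\ne Q$. As in~\cite{LC18}, we turn the pairs into a \emph{labelled stream}. Draw independent fair signs $\eps_t$. Put $Z_t=X_t$ if $\eps_t=1$, and $Z_t=Y_t$ otherwise. Then
\begin{equation}
\label{eq:labels}
Z_t\sim M=\frac{P+Q}{2},\qquad \E[\eps_t\mid Z_t]=f(Z_t),\qquad f=\frac{d(P-Q)}{d(P+Q)}\in[-1,1].
\end{equation}
Under the null, $\eps_t$ is fair given $Z_t$ and the past. A bettor who starts with $\wealth_0=1$ and stakes part of the current wealth on each label therefore has a wealth process $\wealth_t$ that is a nonnegative martingale. By Ville's inequality~\cite{Ville}, this process ever reaches $1/\alpha$ with probability at most $\alpha$. This is the principle of testing by betting~\cite{Shafer}. Validity is automatic, and the work lies in choosing the bets.

\subsection{Overview of Results}

Throughout, $\alpha\in(0,1/8]$ and $L=\log(1/\alpha)$. Distributions live on $\reals^d$ and have continuous marginals, unless we say otherwise. They need not have densities. The letters $C,c$ denote positive constants that depend only on $d$ and may change between uses. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when the bound holds in both directions.

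\begin{definition}[Sequential test]
A level-$\alpha$ sequential test is a possibly randomized stopping time $\tau$, the time of rejection, with $\PP(\tau<\infty)\le\alpha$ whenever $P=Q$.
\end{definition}

\paragraph{The benchmark.} Let $N$ be the number of pairs that the most powerful rank test against $(P,Q)$ needs for power $1/2$. Proposition~\ref{prop:oracle} shows that $N$ is, within constant factors, the best expected stopping time among all sequential tests that know $(P,Q)$ up to the scales of measurement.

\paragraph{The price of adaptivity.} Define
\begin{equation}
\label{eq:psi}
\Psi_1(N,L)=\frac{N^{5/4}}{L^{1/4}},\qquad
\Psi_d(N,L)=\min\left\{\frac{N^{1+3d/4}}{L^{3/4}},\ \frac{N^{(2d+4)/3}}{L}\right\}\quad(d\ge2).
\end{equation}
Theorem~\ref{thm:upper} gives one test with $\E[\tau]\le\Psi_d(N,L)\,\mathrm{polylog}(N)$ against every alternative. Theorem~\ref{thm:lower} shows that no test improves on $\Psi_d$ by more than logarithmic factors. At a fixed level, the optimal exponent of $N$ is thus as follows.
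\begin{center}
\begin{tabular}{l|cccc}
dimension & $1$ & $2$ & $3$ & $d\ge4$\\ \hline
exponent & $5/4$ & $5/2$ & $13/4$ & $(2d+4)/3$
\end{tabular}
\end{center}

\paragraph{The information in ranks.} The hardest part is the upper bound on the line. It requires showing that when our bets fail, every rank test with a suitably smaller sample fails too. Theorem~\ref{thm:quiet} proves this for an arbitrary measurable $f$, by an induction over spatial scales.

\subsection{Related Work}

Nonparametric tests of power one go back to Darling and Robbins~\cite{DR}. Lh\'eritier and Cazals~\cite{LC18,LC19} obtain such tests by predicting labels, in the later paper with mixtures over random partitions. Shekhar and Ramdas~\cite{SR} bet on a learned witness function. Our construction uses these ideas. It also uses the combination of resolutions found in adaptive $\chi^2$ tests~\cite{Ingster}, and the training of a histogram classifier on a separate sample, as in~\cite{GHP}.

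Recent optimality results for betting mostly fix the alternative and let $\alpha\to0$ or $t\to\infty$; see~\cite{WSJ}. For the two-sample problem, Ramdas~\cite{Ramdas26} attains the optimal Jensen--Shannon growth rate against every alternative. The theory of rank tests has asymptotic results of a similar kind~\cite{Hajek,DL}. These statements do not bound how long a test must learn before the asymptotic behavior begins. Theorem~\ref{thm:lower} shows that this delay can be polynomially larger than the oracle's whole sample size, at any level. Finite-sample bounds are available when a distance is fixed in advance~\cite{SR,DKN,FFGO}, but they compare with the hardest alternative at that distance.

The closest earlier work is on competitive testing of discrete distributions, where the oracle knows the instance up to a relabelling of symbols. For two-sample testing, Acharya et al.~\cite{Acharya} prove an upper bound $\widetilde O(N^{3/2})$ and a lower bound $\widetilde\Omega(N^{7/6})$. Blanc, Canonne and Waingarten~\cite{BCW} obtain a polylogarithmic ratio for sequential uniformity testing, and ask about other properties and symmetries. We take the form of our question from these papers. Their oracle has no power on continuous data, where no value appears twice. We know of no earlier sharp comparison of this kind with the most powerful rank test.

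Several further tools are borrowed. The reduction to ranks by Ramsey's theorem follows~\cite{DKN,DKL}. Our lower bound on the line hides random signs at locations the oracle can resolve, as in~\cite{Acharya}. For $d\ge2$, we use the heavy and light cells behind the Hellinger testing bounds of Diakonikolas and Kane~\cite{DK}; the new step is to make the cells readable from ranks. Lemma~\ref{lem:sdpi} is a weighted form of the Hellinger bound on contraction coefficients of Ordentlich and Polyanskiy~\cite{OP}.

\section{An Adaptive Two-Sample Test}
\label{sec:test}

\subsection{The Oracle}

A \emph{rank test} on $n$ pairs is a possibly randomized test that sees only the ordering of the $2n$ observations along each of the $d$ axes.

\begin{definition}[Oracle sample size]
For $P\ne Q$, let $N=N_\alpha(P,Q)$ be the least $n$ for which some rank test on $n$ pairs has level $\alpha$ under every null and power at least $1/2$ against $(P,Q)$.
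\end{definition}

This number is finite, because $P$ and $Q$ differ on some orthant, and pooled empirical quantiles locate its corner. The test in the definition may depend on $(P,Q)$ in any way.

The restrictions to ranks and to a fixed sample size cost the oracle only a constant factor. Let $h$ range over the maps of $\reals^d$ that apply a strictly increasing function to each coordinate, and let $hP$ be the image of $P$.

\begin{proposition}
\label{prop:oracle}
For all $P\ne Q$, with the infimum taken over all level-$\alpha$ sequential tests,
\[
\frac N4\ \le\ \inf_\tau\,\sup_h\,\E_{hP,hQ}[\tau]\ \le\ 12N.
\]
\end{proposition}

The proof is in Appendix~\ref{app:oracle}.

\subsection{Construction of the Test}

The \emph{grid} of a finite set $S\subset\reals^d$ is the partition into half-open boxes formed by the coordinate hyperplanes through the points of $S$. We use one grid to cut the space into windows and a second to cut the windows into bins. Each window has its own bettor, who chooses a resolution and a stake.

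\begin{definition}[Multiscale betting test]
\label{def:test}
Stage $j=1,2,\dots$ consists of $j$ rounds. Put $m=2^j$. Each round takes the following steps on fresh observations from the labelled stream. All Poisson sample sizes are drawn independently.
\begin{itemize}
\item \emph{Grids.} For $1\le i\le j$, collect two samples $\mc A_i$ and $\mc B_i$, each of size $\mathrm{Poi}(2^i)$. Put $\mc A_0=\emptyset$. The \emph{windows} of order $i$ are the cells of the grid of $\mc A_i$. The \emph{bins} of order $(i,i')$ are the cells of the grid of $\mc A_i\cup\mc B_{i'}$.
\item \emph{Witnesses.} Collect $\mathrm{Poi}(m)$ observations. Let $g_{i,i'}(z)$ be their average label in the bin of order $(i,i')$ containing $z$, or zero if that bin is empty.
\item \emph{Bets.} Process $\mathrm{Poi}(m)$ further observations. For each window $V$ of order $i$, maintain
\[
W^V=\frac1{j^2}\sum_{i'=1}^j\ \sum_{\lambda\in\{2^{-1},\dots,2^{-j}\}}\ \prod_{t:\,Z_t\in V}\bigl(1+\lambda\eps_t g_{i,i'}(Z_t)\bigr),
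\]
where the product is over the observations processed so far in this step. If there are $w_i$ windows of order $i$, put $\pi_i=1/(1+w_i)$. The wealth of the round is
\begin{equation}
\label{eq:round}
W=\frac12+\frac1{2(j+1)}\sum_{i=0}^j\ \prod_{V\text{ of order }i}\bigl(1-\pi_i+\pi_iW^V\bigr).
\end{equation}
\end{itemize}
Let $\wealth_t$ be the product of the wealths of all rounds begun by time $t$. The test is $\tau=\min\{t:\wealth_t\ge1/\alpha\}$.
\end{definition}

Since $(1-\pi_i)^{w_i}\ge1/e$, all the losing windows of one order together cost at most a factor $e$, while the gains of the winning windows multiply. The test uses only comparisons of coordinates and has no tuning parameters.

\subsection{Theoretical Analysis}

\paragraph{Computational Complexity.} An observation in stage $j$ requires $O(dj)$ binary searches, $O(j^2)$ table lookups and $O(j^3)$ arithmetic operations. Only occupied bins and windows are stored. For fixed $d$, the amortized cost at time $t$ is $O(\log^3t)$.

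\paragraph{Statistical Properties.} Our main result answers \textbf{(Q1)}.

\begin{theorem}
\label{thm:upper}
The test of Definition~\ref{def:test} has the following properties.
\begin{itemize}
\item If $P=Q$, then $\PP(\tau<\infty)\le\alpha$. This holds even without continuity of the marginals.
\item If $P\ne Q$ and $N=N_\alpha(P,Q)$, then
\begin{equation}
\label{eq:upper}
\E[\tau]\le C\,\Psi_d(N,L)\,\log^C(2N).
\end{equation}
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:upper}. On the line, it says that if any rank test whatever detects the alternative with $n$ pairs, then our test detects it with $\widetilde O(n^{5/4})$ pairs on average.

\paragraph{Optimality.} The next result answers \textbf{(Q2)}. It applies to all tests, including those that use the numerical values of the observations.

\begin{theorem}
\label{thm:lower}
For every level-$\alpha$ sequential test $\tau'$ and every integer $n\ge CL$,
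\[
\sup_{P\ne Q:\ N_\alpha(P,Q)\le n}\E_{P,Q}[\tau']\ \ge\
\begin{cases}
c\,\Psi_1(n,L), & d=1,\\[2pt]
c\,\Psi_d(n,L)/\log^{d+1}n, & d\ge2.
\end{cases}
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The condition $n\ge CL$ is mild, because every alternative has $N\ge L/80$ by Lemma~\ref{lem:info} below.

\begin{remark}
The bound~\eqref{eq:upper} is compatible with asymptotic optimality. The average of $\wealth_t$ and the wealth process of~\cite{Ramdas26} is a test supermartingale with the optimal growth rate against every alternative. Its rejection time still satisfies~\eqref{eq:upper}, since our proof bounds the time at which $\wealth_t$ reaches $2/\alpha$.
\end{remark}

\section{The Information in Ranks}
\label{sec:info}

Consider the joint law of the coordinatewise ranks of $Z_1,\dots,Z_n$ and the labels $\eps_1,\dots,\eps_n$. Let $D_n$ be its KL divergence from the law obtained by replacing the labels with independent fair signs. The next lemma shows that a successful oracle can predict a label from the ranks and the other labels.

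\begin{lemma}
\label{lem:info}
For every $n$,
\begin{equation}
\label{eq:info}
\Bigl\lfloor\frac n{4N}\Bigr\rfloor\frac L{20}\ \le\ D_n\ \le\ n\,\E\Bigl[\E[f(Z_n)\mid\text{ranks},\eps_1,\dots,\eps_{n-1}]^2\Bigr]\ \le\ n.
\end{equation}
In particular, $N\ge L/80$. The upper bounds hold for any measurable $f$ with values in $[-1,1]$.
\end{lemma}

The ranks place $Z_n$ in one of $n^d$ grid cells. For $d\ge2$, we bound the oracle by granting it exact knowledge of this cell. This turns out to be tight, because one coordinate can mark positions along another.

On the line there are no such marks. The rank of a point determines its quantile only to within about $n^{-1/2}$. So the oracle can bet separately on about $\sqrt n$ regions. A test that does not know the signs of $f$ on these regions pays the square root of their number, which is $n^{1/4}$. This suggests the exponent $5/4$. It is not a proof, because the labels also carry information about positions. The oracle might use coarse features of $f$ to locate the points better, then exploit finer features, and so on. The theorem below limits this effect.

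Let $f$ be a measurable function on the line with values in $[-1,1]$, and let $F$ be a primitive of $f$. For a compact interval $J$, let $D_k(J)$ be the divergence $D_k$ for $k$ uniform points on $J$ whose labels have conditional mean $f$. Define the energy at scale $\ell$ by
\[
\en_\ell(J)=\frac1{\ell^3}\iint_{x,y\in J,\ |x-y|\le\ell}\bigl(F(x)-F(y)\bigr)^2\,dx\,dy.
\]

\begin{definition}[Quiet interval]
A compact interval $J$ is \emph{$\theta$-quiet} if
\begin{align}
\bigl(F(x)-F(y)\bigr)^2&\le\theta|x-y| &&\text{for all }x,y\in J,\label{eq:q1}\\
\en_\ell(J')&\le\theta\sqrt{|J'|/\ell} &&\text{for all intervals }J'\subset J\text{ and all }\ell\ge1.\label{eq:q2}
\end{align}
\end{definition}

Roughly, these conditions say that with $1/\theta$ observations per unit length, no local $\chi^2$ statistic sees a signal. Subintervals of a quiet interval are quiet. When $\ell\ge|J'|$, the inequality in~\eqref{eq:q2} follows from~\eqref{eq:q1}.

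\begin{theorem}
\label{thm:quiet}
There is an absolute constant $C_0\ge1000$ with the following property. Let $R\ge4$, $A=C_0\log R$ and $\theta=A^{-6}R^{-1/4}$. If $J$ is $\theta$-quiet and has length $t\in[2,R]$, then
\[
D_k(J)\le(t/R)^{1/4}\qquad\text{for all }k\le A(t+\sqrt t).
\]
\end{theorem}

Thus, if the local statistics see nothing with about $R^{5/4}$ observations, the ranks and labels of $R$ observations hold at most one unit of information. The proof is in Appendix~\ref{app:quiet}. It reveals the numbers of points in cells of length $b$, for $b$ running through the powers of two. The signal available at that scale has energy about $\theta\sqrt t\,b^{-1/4}$. By induction, the labels can uncover only a fraction $(b/R)^{1/4}$ of it. The product does not depend on $b$, so the sum over scales costs only logarithms.

\section{Generalizations}

\subsection{Time-varying nulls}

The proof of validity uses only that $\eps_t$ is fair given $Z_t$ and the past. The test therefore keeps level $\alpha$ whenever $(X_t,Y_t)$ is exchangeable given the past. This covers nulls in which the common distribution is chosen adaptively at each time, as in~\cite{SR}.

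\subsection{Testing for symmetry}

Let $X_1,X_2,\dots$ be i.i.d.\ from a continuous distribution $P$ on the line, and test whether $P$ is symmetric about zero. Let $N^{\mathrm{sym}}_\alpha(P)$ be the least sample size at which some level-$\alpha$ test based on the signs of the $X_t$ and the ranks of the $|X_t|$ has power at least $1/2$.

\begin{corollary}
Apply Definition~\ref{def:test} to $(Z_t,\eps_t)=(|X_t|,\operatorname{sign}X_t)$. The statements of Theorems~\ref{thm:upper} and~\ref{thm:lower} for $d=1$ then hold for symmetry testing of continuous distributions, with $N^{\mathrm{sym}}_\alpha(P)$ in place of $N_\alpha(P,Q)$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:info} holds with the same proof, applying the oracle test to the first $N$ observations of each block. The proof of Theorem~\ref{thm:upper} uses only this lemma and the labelled stream. For the lower bound, use the densities $\frac12\{1+\eta\operatorname{sign}(x)\varphi_\sigma(|x|)\}$ on $[-1,1]$, with $\eta$ and $\varphi_\sigma$ as in Appendix~\ref{app:lower1}. They produce the same labelled stream as there, and the second-moment calculation holds with exponent $m$ in place of $2m$.
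\end{proof}

\section{Conclusion}

A sequential two-sample test can adapt to every alternative at once, at a polynomial price that we have determined up to logarithmic factors. A betting strategy attains this price. We have not optimized constants or powers of the logarithm, and we make no claim about performance at small sample sizes. Two problems remain open. One is to find the exact logarithmic factors. The other is the same question for independence testing, where the cells in our induction are no longer conditionally independent.

\appendix

\section{Additional Background}

We use three standard facts.
\begin{itemize}
\item \emph{Paley--Zygmund.} If $T\ge0$, then $\PP(T\ge\E T/2)\ge(\E T)^2/(4\,\E T^2)$.
\item \emph{Efron--Stein}~\cite[Theorem~3.1]{BLM}. If $H$ is a square-integrable function of independent variables and $H_i$ does not depend on the $i$th variable, then $\Var H\le\sum_i\E(H-H_i)^2$.
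\item \emph{Testing and KL divergence.} If a test rejects with probability at least $3/8$ under $\nu_1$ and at most $\alpha$ under $\nu_0$, then data processing and $L\ge\log8$ give
\begin{equation}
\label{eq:binary}
\dkl(\nu_1,\nu_0)\ge\tfrac38L-0.67\ge L/20.
\end{equation}
\end{itemize}

Write $d_H^2(p,q)=\sum_y(\sqrt{p(y)}-\sqrt{q(y)})^2$. This is convex in each argument and at most $\min\{2,\dkl(p,q)\}$.

\begin{lemma}
\label{lem:sdpi}
Let $S,Y$ take finitely many values, and let $p_s$ be the law of $Y$ given $S=s$. Fix any law $q$ and put $\kappa(s)=d_H^2(p_s,q)$. If $\E\phi(S)=0$, then
\[
\E\bigl[\E[\phi(S)\mid Y]^2\bigr]\le8\,\E\bigl[\phi(S)^2\{\kappa(S)+\E\kappa(S)\}\bigr].
\]
\end{lemma}

The proofs of all lemmas are in Appendix~\ref{app:aux}.

\section{Proof of Proposition~\ref{prop:oracle}}
\label{app:oracle}

\paragraph{Upper bound.} Run the oracle rank test on successive blocks of $N$ pairs. Multiply a unit wealth by $1/(2\alpha)$ when it rejects and by $1/2$ otherwise, and stop when the wealth reaches $1/\alpha$. The wealth is a supermartingale under the null. Under $(hP,hQ)$, its logarithm has i.i.d.\ increments that are at most $L$ and have mean at least $\frac12(L-\log4)\ge L/6$. The stopped logarithm is at most $2L$, so Wald's identity bounds the expected number of blocks by $12$.

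\paragraph{Lower bound.} Suppose that $\sup_h\E_{hP,hQ}[\tau]\le T<\infty$, and put $n=\lfloor4T\rfloor$. Let $\phi$ be the probability that $\tau\le n$ given the first $n$ pairs. This test has level $\alpha$ and power at least $3/4$ against every $(hP,hQ)$.

Take a set of $2nd$ positive integers and a rank pattern. Give the smallest $2n$ integers to the first axis, the next $2n$ to the second, and so on. Place $2n$ observations at these coordinates according to the pattern, and add independent uniform noise on $[0,1/2]$ to each coordinate. Round the mean of $\phi$ down to a multiple of $1/4$. Color the set by the resulting function of the pattern. There are finitely many colors, so Ramsey's theorem gives an infinite set $S$ whose subsets of size $2nd$ all have one color $\psi$. We regard $\psi$ as a rank test.

Fix any pair $(P',Q')$ and a large integer $G$. Cut each axis into $G$ intervals of equal mass under $(P'+Q')/2$. Assign to these intervals $dG$ elements of $S$ in increasing order, axis by axis. On an interval with assigned integer $s$, let $h$ act by
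\[
x\mapsto s+V_s+\Phi(x)/(4G).
\]
Here the $V_s$ are independent and uniform on $[0,1/2]$, and $\Phi:\reals\to(0,1)$ is strictly increasing. This defines a strictly increasing map on each axis.

With probability tending to one as $G\to\infty$, no two observations share an interval. Given such observations, the law of their images is within total variation $nd/G$ of the law used in the coloring. Hence
\[
\E_{P',Q'}\psi-o(1)\ \le\ \E_h\E_{hP',hQ'}\phi\ \le\ \E_{P',Q'}\psi+\tfrac14+o(1).
\]
Taking $P'=Q'$ shows that $\psi$ has level $\alpha$. Taking $(P',Q')=(P,Q)$ shows that it has power at least $1/2$. Thus $N\le n\le4T$. \qed

\section{Proof of Theorem~\ref{thm:upper}}
\label{app:upper}

A new observation changes $W^V$ for at most one window of each order. The change is $\eps_t$ times a quantity determined by $Z_t$ and the past. By~\eqref{eq:round}, the same is true of the change in $\wealth_t$. So $\wealth_t$ is a nonnegative martingale under the null, and Ville's inequality gives the first statement. We now prove~\eqref{eq:upper}.

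\subsection{Reduction to one round}

We will show that if
\begin{equation}
\label{eq:budget}
j\ge C\qquad\text{and}\qquad m=2^j\ge C\,j^C\,\Psi_d(N,L)\log^6(2N),
\end{equation}
then the final wealth of each round of stage $j$ satisfies
\begin{equation}
\label{eq:success}
\PP(\log W\ge L+j^2)\ge c.
\end{equation}

This suffices. At most $j^2$ rounds come before the given one, and each has wealth at least $1/2$. On the event in~\eqref{eq:success}, the total wealth is therefore at least $2/\alpha$. Let $j_0$ be the first stage from which~\eqref{eq:budget} always holds. Since $1\le L\le80N$, we have $N\lesssim\Psi_d(N,L)\le N^C$. Hence $j_0\lesssim\log(2N)$ and $2^{j_0}\lesssim\Psi_d(N,L)\log^C(2N)$. The rounds are independent, and a round of stage $j$ has expected length at most $6\cdot2^j$. Therefore
\[
\E[\tau]\le\sum_{j<j_0}6j2^j+\sum_{i\ge0}6(j_0+i)2^{j_0+i}(1-c)^{i^2/2}\lesssim j_02^{j_0},
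\]
which is~\eqref{eq:upper}.

The following lemma describes when the bettor in one window wins.

\begin{lemma}
\label{lem:window}
Condition on the grids of a round. Let $V$ be a window of order $i$ that contains at most $k$ bins of order $(i,i')$. For each such bin $B$, let $\mu_B=mM(B)$ and let $\bar f_B$ be the $M$-average of $f$ on $B$. Put
\[
s=\sum_{B\subset V}\mu_B\min(1,\mu_B)\,\bar f_B^2,\qquad v=\min(k,m).
\]
If $u\ge1$ and $s\ge C(u+\sqrt{uv})$, then the round ends with $W^V\ge e^u/j^2$ with probability at least $1/2$.
\end{lemma}

For the rest of the proof, assume~\eqref{eq:budget} and put $n=4j^3N$. Then $4n\le m$, and Lemma~\ref{lem:info} gives
\begin{equation}
\label{eq:amplified}
D_n\ge j^3L/20.
\end{equation}

\subsection{Proof of~\eqref{eq:success} for $d=1$}

After applying $n$ times the distribution function of $M$, we may assume that $M$ is uniform on $[0,n]$. Put $R=320N/L\ge4$, and take $A,\theta$ from Theorem~\ref{thm:quiet}. With $r=m/n$, condition~\eqref{eq:budget} gives
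\begin{equation}
\label{eq:density}
r\theta\ge Cj
\end{equation}
for as large a constant as we need.

\paragraph{Many intervals are not quiet.} Partition $[0,n]$ from left to right, each time taking the longest $\theta$-quiet piece of length at most $R$. The longest piece exists because~\eqref{eq:q1} and~\eqref{eq:q2} are closed conditions. The process ends because every interval of length at most $\theta$ is quiet.

Let $k_J$ be the number of the $n$ points that fall in piece $J$. Revealing these counts gives $D_n\le\sum_J\E D_{k_J}(J)$. Each term is at most $2$. If $t=|J|<2$, this follows from $D_k\le k$. Otherwise, Theorem~\ref{thm:quiet} and $\E k_J=t$ give
\[
\E D_{k_J}(J)\le1+\E[k_J\one\{k_J>At\}]\le1+\frac{4\Var k_J}{At}\le2.
\]
By~\eqref{eq:amplified}, there are at least $j^3L/40$ pieces. At most $n/R=j^3L/80$ have length $R$. Every other piece, except the last, forms a non-quiet interval together with its successor. For large $j$, we obtain at least $j^3L/200$ non-overlapping intervals that are not $\theta$-quiet.

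\begin{lemma}
\label{lem:loud}
Let $\theta\le1$. An interval that is not $\theta$-quiet contains an interval $J$ with the following property for some $\ell\in[\theta,|J|]$. Take a Poisson process on $J$ with rate in $[2/\ell,4/\ell]$. Let $T$ be the sum of $(F(y)-F(x))^2/\ell$ over its consecutive points $x<y$ with $y-x\le\ell$. Then
\[
\PP\bigl(T\ge c\,\theta\sqrt{|J|/\ell}\bigr)\ge c.
\]
\end{lemma}

\paragraph{Each interval yields a winning window.} Apply the lemma to each non-quiet interval. For each resulting $(J,\ell)$, choose $i,i'$ with
\[
2^i/n\in[2/|J|,\,4/|J|),\qquad 2^{i'}/n\in[2/\ell,\,4/\ell).
\]
By~\eqref{eq:density}, both lie in $\{1,\dots,j\}$. Keep the intervals with the most common value of $i$. Their lengths differ by at most a factor two. Then keep every fifth one from left to right. This leaves $K\ge j^2L/1000$ intervals $J$ whose concentric triples $3J$ do not overlap.

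Fix one of them. With probability at least $c$, the sample $\mc A_i$ misses $J$ and meets each outer third of $3J$ that lies in $[0,n]$. Then $J$ lies in a window $V$ with $V\cap[0,n]\subset3J$. Independently, with probability at least $c$, the sample $\mc B_{i'}$ satisfies the conclusion of Lemma~\ref{lem:loud} and has at most $C|J|/\ell$ points in $3J$. The second requirement is handled by Markov's inequality.

On these events, $V$ contains $O(|J|/\ell)$ bins, and every gap $B=[x,y)$ counted in $T$ is a bin. Since $r\ge1/\theta\ge1/\ell$,
\[
\mu_B\min(1,\mu_B)\bar f_B^2=r\bigl(F(y)-F(x)\bigr)^2\min\{1/|B|,\,r\}\ge r\bigl(F(y)-F(x)\bigr)^2/\ell.
\]
Thus $s\ge rT\gtrsim r\theta\sqrt{|J|/\ell}$. By~\eqref{eq:density}, Lemma~\ref{lem:window} applies with $u=5j$. So each of the $K$ intervals, with probability at least an absolute constant $c_1$, lies in a window confined to its triple and satisfying $W^V\ge e^{5j}/j^2$. These windows are distinct.

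\paragraph{Combining the windows.} The number of successes is at most $K$ and has mean at least $c_1K$. It is therefore at least $c_1K/2$ with probability at least $c_1/2$. Also, $\pi_i\ge m^{-2}$ except with probability $2/m$. In that case each success contributes a factor at least $e^j$ to~\eqref{eq:round}, and all other windows together contribute at least $1/e$. Hence, with probability at least $c_1/4$,
\[
\log W\ge\frac{c_1j^3L}{2000}-\log\bigl(2e(j+1)\bigr)\ge L+j^2
\]
for large $j$. This proves~\eqref{eq:success}.

\subsection{Proof of~\eqref{eq:success} for $d\ge2$}

Let $H=\sum_BM(B)\bar f_B^2$, summed over the cells of the grid of $Z_1,\dots,Z_{n-1}$. These points and the cell of $Z_n$ determine all the ranks. So~\eqref{eq:info} and~\eqref{eq:amplified} give
\[
\E H\ge D_n/n\ge\gamma,\qquad\text{where }\gamma=\frac{j^3L}{20n}=\frac L{80N}\le1.
\]

Let $H_i$ be computed without $Z_i$. Let $\Gamma$ be the largest $M$-mass of one of the $n$ slabs cut out along an axis. The slab masses on each axis are uniform spacings, so $\|\Gamma\|_2\lesssim(\log n)/n\le j/n$. Removing $Z_i$ only merges cells in the $2d$ slabs next to it. Thus $H-H_i$ is nonnegative and at most the contribution of these slabs to $H$. It follows that $H-H_i\le2d\,\Gamma$ and $\sum_i(H-H_i)\le2dH$. By the Efron--Stein inequality, for large $j$,
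\[
\Var H\le4d^2\|\Gamma\|_2\|H\|_2\le\E H\cdot\|H\|_2.
\]
So $\|H\|_2\le2\E H$, and the Paley--Zygmund inequality gives $\PP(H\ge\gamma/2)\ge1/16$.

Choose $i'$ with $2n\le2^{i'}<4n$. With probability at least $1/2$, the sample $\mc B_{i'}$ has between $n$ and $8n$ points. Refining a grid cannot decrease $H$. So, with probability at least $1/32$, the bins of order $(0,i')$ number at most $k=(9n)^d$ and satisfy $\sum_BM(B)\bar f_B^2\ge\gamma/2$. Bins of mass below $\gamma/(4k)$ contribute at most $\gamma/4$. For the window $V=\reals^d$, we get
\[
s\ge\tfrac1{16}\min\{m\gamma,\ (m\gamma)^2/k\}.
\]

Put $u=j^3L=20n\gamma\le k$. By~\eqref{eq:psi} and~\eqref{eq:budget},
\[
m\ge C\min\{k^{3/4}u^{1/4}/\gamma,\ k^{2/3}u^{1/3}/\gamma^{4/3}\}.
\]
Whichever term is smaller, $m\gamma\ge C\sqrt{uk}$, and so $u\le v$. If the first is smaller, then $(m\gamma)^2/k\ge C\sqrt{uk}$. If the second is smaller, then $(m\gamma)^2/k\ge C\sqrt{um}$. In both cases Lemma~\ref{lem:window} applies. With probability at least $1/64$,
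\[
\log W\ge j^3L-\log\bigl(4j^2(j+1)\bigr)\ge L+j^2.
\]
This completes the proof of Theorem~\ref{thm:upper}. \qed

\section{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

Let $T$ be the supremum in the theorem, which we may assume finite. The oracle tests below use the ranks and labels of $n$ points of the labelled stream. They are therefore rank tests on $n$ pairs. Under any null, the labels are fair and independent of the ranks.

\subsection{The case $d=1$}
\label{app:lower1}

Put
\[
s=\lceil n/L\rceil,\qquad k=\Bigl\lfloor\frac n{1100\sqrt s}\Bigr\rfloor\asymp\sqrt{nL},\qquad\eta=100\sqrt{L/n}\le1.
\]
For $\sigma\in\{\pm1\}^k$, let $\varphi_\sigma(x)=\sigma_i\sin(2\pi kx)$ on $((i-1)/k,i/k]$, and let it vanish outside $(0,1]$. This function is $2\pi k$-Lipschitz. Let $P_\sigma$ and $Q_\sigma$ have densities $1\pm\eta\varphi_\sigma$ on $[0,1]$. Then $M$ is uniform and $f=\eta\varphi_\sigma$.

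\paragraph{The oracle needs at most $n$ pairs.} The oracle guesses the drift of the order statistics at $q=\lfloor n/s\rfloor\le L$ places. Let $\mc Z$ be the set of integer sequences $z_0=0,z_1,\dots,z_q$ with $\sum_a|z_a-z_{a-1}|\le20L$. Since $\sum_{x\in\mathbb Z}e^{-|x|}<e$, we have $|\mc Z|\le e^{21L}$. Put $x_i(z)=(i+\sqrt s\,z_{\lfloor i/s\rfloor})/(n+1)$, and let $\eps_{(i)}$ be the label of the $i$th smallest point $Z_{(i)}$. Reject if
\[
\max_{z\in\mc Z}\ \sum_{i=1}^n\varphi_\sigma(x_i(z))\,\eps_{(i)}\ge7\sqrt{nL}.
\]
By Hoeffding's inequality, the level is at most $e^{21L-49L/2}\le\alpha$.

For the power, put $\Delta_i=(n+1)Z_{(i)}-i$ and $\Delta_0=0$. The variance formula for the beta distribution gives $\E(\Delta_i-\Delta_{i'})^2\le|i-i'|$. Take $z_a=\lfloor\Delta_{as}/\sqrt s\rfloor$. Then
\[
\E\sum_a|z_a-z_{a-1}|\le2L,\qquad
\E\sum_i\bigl|\varphi_\sigma(x_i(z))-\varphi_\sigma(Z_{(i)})\bigr|\le4\pi k\sqrt s\le\frac n{80}.
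\]
Each of the following events has probability at least $0.9$: the sequence $z$ lies in $\mc Z$; the second sum is at most $n/8$; and $\sum_i\varphi_\sigma(Z_i)^2\ge n/4$. On all three, the statistic at $z$ has mean at least $\eta n/8$ and variance at most $n$, given the positions. So it exceeds $12.5\sqrt{nL}-4\sqrt n\ge7\sqrt{nL}$ with conditional probability at least $15/16$. The power is above $1/2$, and $N_\alpha(P_\sigma,Q_\sigma)\le n$.

\paragraph{No single test is fast.} Put $m=\lfloor2T\rfloor$. Under every $(P_\sigma,Q_\sigma)$, we have $\PP(\tau'\le m)\ge1/2$. Let $\nu_1$ be the law of $m$ pairs when $\sigma$ is uniformly random, and let $\nu_0$ be their law under the uniform null. With $\sigma'$ an independent copy of $\sigma$,
\[
1+\chi^2(\nu_1,\nu_0)=\E\Bigl(1+\frac{\eta^2}{2k}\sum_i\sigma_i\sigma_i'\Bigr)^{2m}\le\cosh(m\eta^2/k)^k\le\exp\Bigl(\frac{m^2\eta^4}{2k}\Bigr).
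\]
Since $\dkl\le\log(1+\chi^2)$, inequality~\eqref{eq:binary} gives $2T\ge m\gtrsim\sqrt{kL}/\eta^2\asymp n^{5/4}/L^{1/4}$.

\subsection{The case $d\ge2$}

Put
\[
K=\Bigl\lfloor\frac n{26d\log n}\Bigr\rfloor,\qquad k=K^d,\qquad u=\Bigl\lceil\log_2\frac{(n+1)^{2d}}\alpha\Bigr\rceil,\qquad\gamma=\frac{1000u}n.
\]
For $n\ge CL$, we have $\gamma\le1$ and $k\ge L$. With a small absolute constant $c_2$, put
\[
m=c_2\min\{k^{3/4}L^{1/4}/\gamma,\ k^{2/3}L^{1/3}/\gamma^{4/3}\},\qquad\rho=\min\{1/2,\,m/k\}.
\]
Since $\gamma\lesssim L(\log n)/n$, we have $m\gtrsim\Psi_d(n,L)/\log^{d+1}n$. It suffices to show that $T>m/20$.

\paragraph{The instances.} Cut $[0,1]$ into consecutive intervals $I_1,J_1,\dots,I_K,J_K$ of equal length. The \emph{cells} are the $k$ products of the intervals $J_i$. For each axis and each $i\le K$, there is also a box called a \emph{tick}. Its coordinate on that axis lies in $I_i$. Its other coordinates lie in $[-2,-1]$ if $i$ is odd and in $[2,3]$ if $i$ is even.

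We draw random measures $p,q$ that are uniform on each box. Both give mass $1/(dK)$ to each tick. Independently, each cell is \emph{heavy} with probability $\rho$, and then has masses $(1/m,1/m)$ under $(p,q)$. Otherwise it is \emph{light}. Under the null prior, a light cell has masses $(\gamma/k,\gamma/k)$. Under the alternative prior, it has masses $(2\gamma/k,0)$ or $(0,2\gamma/k)$ with equal probability. Normalize $p,q$ to obtain $P,Q$. Under the null prior, $P=Q$.

Call a draw from the alternative prior \emph{good} if the heavy cells have total $p$-mass at most $10$ and at least $k/4$ cells are light. A draw is good with probability at least $0.8$. In that case, $p$ and $q$ have total mass at most $13$.

\paragraph{The oracle needs at most $n$ pairs on a good draw.} For each axis, the oracle guesses how many points lie below $0$ and how many lie above $1$. There are at most $(n+1)^{2d}$ guesses. With the correct guess, the ranks show which points lie in cells, which lie in ticks of each axis, and the parity of those ticks. If every tick contains a point, the ranks also identify the cells. Indeed, the index of a cell point along an axis is the number of runs of equal parity among the tick points of that axis that precede it.

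Apply this decoding to every guess, discarding guesses for which it is undefined. Reject if, for some guess, at least $u$ points are assigned to light cells and all of them have the label of their cell. The level is at most $(n+1)^{2d}2^{-u}\le\alpha$.

Each tick has $M$-mass at least $1/(13dK)$, so all ticks are occupied except with probability $1/n$. The light cells have total $M$-mass at least $\gamma/52$. The number of points in them has mean at least $19u$, and is at least $u$ with probability at least $0.9$. Thus $N_\alpha(P,Q)\le n$.

\paragraph{No single test is fast.} Suppose that $T\le m/20$. Observe independent Poisson processes with intensities $mp$ and $mq$. If both have at least $m/2$ points, run $\tau'$ on $\lfloor m/2\rfloor$ pairs drawn from them at random without replacement. Otherwise accept. This test has level $\alpha$ under the null prior. Under the alternative prior, it rejects with probability at least $0.8\cdot0.9\cdot0.9>1/2$, since $m$ is large. By~\eqref{eq:binary}, the two mixtures have KL divergence at least $L/20$.

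Only the pairs of counts in the cells are informative, and they are independent across cells. Put $t=m\gamma/k\le c_2(L/k)^{1/4}\le1$. The two laws of a pair of counts $(a,b)$ agree when $a+b\le1$. Otherwise they differ by at most $(2t)^{a+b}/(a!\,b!)$. Because of the heavy cells, the null probability is at least $\rho e^{-2}/(a!\,b!)$. So the total KL divergence is at most
\[
\frac{e^2k}\rho\sum_{a+b\ge2}\frac{(4t^2)^{a+b}}{a!\,b!}\lesssim\frac{kt^4}\rho
\le\frac{2m^4\gamma^4}{k^3}+\frac{m^3\gamma^4}{k^2}\le(2c_2^4+c_2^3)L.
\]
This is a contradiction when $c_2$ is small. \qed

\section{Proof of Theorem~\ref{thm:quiet}}
\label{app:quiet}

Implied constants in this section and its lemmas are absolute and do not depend on $C_0$. We use induction on $\lfloor\log_{3/2}t\rfloor$, and so may assume the theorem for lengths in $[2,2t/3]$. This assumption is empty at the start. We may take $k\ge1$. Note that $k\le2At$.

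\paragraph{Nested partitions.} Let $b_*$ be the least power of two that is at least $t$. Let $\sigma$ be uniform on $[0,b_*)$ and independent of the data. For $b\in\{2,4,\dots,b_*\}$, cut $J$ into cells at the points of
\[
\Pi_b=\{z\in\sigma+b\mathbb Z:\ [z-b,z+b]\subset J\}.
\]
Then $\Pi_{2b}\subset\Pi_b$ and $\Pi_{b_*}=\emptyset$. Every cell of $\Pi_b$ has length in $[2,3b)$. If $\Pi_b\ne\emptyset$, its cells have length between $b$ and $\min\{2b,2t/3\}$, and each cell of $\Pi_{2b}$ contains at most five of them.

Write $U=Z_k$. Let $\mc H_b$ be generated by $\sigma$, the ranks of the $k$ points, and the numbers of points in the cells of $\Pi_b$. Let $\mc G_b$ also contain the labels $\eps_1,\dots,\eps_{k-1}$. Given $\mc H_b$, the positions in each cell are uniform order statistics, and different cells are independent together with their labels. Put
\[
f_b=\E[f(U)\mid\mc H_b].
\]
Write $f(U)=f_{b_*}+\sum_{b<b_*}(f_b-f_{2b})+(f(U)-f_2)$. Since $\mc G_{b_*}\subset\mc G_b$ for all $b$,
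\begin{equation}
\label{eq:decomp}
\bigl\|\E[f(U)\mid\mc G_{b_*}]\bigr\|_2\le\|f_{b_*}\|_2+\sum_{b<b_*}\bigl\|\E[f_b-f_{2b}\mid\mc G_{2b}]\bigr\|_2+\bigl\|\E[f(U)\mid\mc G_2]-f_2\bigr\|_2.
\end{equation}
By Lemma~\ref{lem:info}, $D_k(J)$ is at most $2At$ times the square of the left side.

The next lemma bounds what can be predicted without labels. The one after it bounds what the labels add at the finest scale. Neither uses the induction hypothesis.

\begin{lemma}
\label{lem:nolabels}
For every $b\in\{2,4,\dots,b_*\}$, we have $t\|f_b\|_2^2\lesssim A^2\theta\sqrt t\,b^{-1/4}$.
\end{lemma}

\begin{lemma}
\label{lem:finest}
We have $t\,\|\E[f(U)\mid\mc G_2]-f_2\|_2^2\lesssim A^8\theta^2\sqrt t$.
\end{lemma}

\paragraph{The intermediate scales.} Fix $b<b_*$. If $\Pi_b$ is empty, then $f_b=f_{2b}$. Otherwise, call a cell of $\Pi_b$ of length $t'$ \emph{crowded} if it contains more than $A(t'+\sqrt{t'})$ points. Since $t'\le2t/3$, its count is binomial with mean at most
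\[
A(t'+t'/\sqrt t)\le A(t'+0.82\sqrt{t'})\le2At'.
\]
Bernstein's inequality bounds the probability that it is crowded by $e^{-A/130}$. So some cell is crowded with probability at most $Re^{-A/130}$.

Condition on $\mc H_{2b}$, and let $B$ be the cell of $\Pi_{2b}$ that contains $U$. Let $S=(S_{B'})$ list the counts in the cells $B'\subset B$ of $\Pi_b$. Let $Y$ be the sequence of labels in $B$ from left to right, with the label of $U$ removed. Then $f_b-f_{2b}$ is a function $\phi(S)$ with mean zero and $|\phi|\le2$. By independence across cells,
\[
\E[f_b-f_{2b}\mid\mc G_{2b}]=\E[\phi(S)\mid\mc H_{2b},Y].
\]

Given $S$, the label sequences of the cells $B'$ are independent. So the KL divergence of $Y$ from the uniform law is at most $\sum_{B'}D_{S_{B'}}(B')$. If no $B'$ is crowded, the induction hypothesis bounds this by $5(2b/R)^{1/4}$. Apply Lemma~\ref{lem:sdpi} with $q$ uniform, using $\kappa\le2$ when some $B'$ is crowded. Then average over $\mc H_{2b}$. Since $\|f_b-f_{2b}\|_2\le\|f_b\|_2$, Lemma~\ref{lem:nolabels} gives
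\begin{align}
t\,\bigl\|\E[f_b-f_{2b}\mid\mc G_{2b}]\bigr\|_2^2
&\lesssim(b/R)^{1/4}\,t\|f_b\|_2^2+tRe^{-A/130}\nonumber\\
&\lesssim A^2\theta\sqrt t\,R^{-1/4}+R^2e^{-A/130}.\label{eq:middle}
\end{align}

\paragraph{Completing the proof.} The sum in~\eqref{eq:decomp} has at most $\log_2(2R)\le A$ terms. Combining~\eqref{eq:middle} with Lemmas~\ref{lem:nolabels} and~\ref{lem:finest},
\[
D_k(J)\lesssim A^3\theta t^{1/4}+A^5\theta\sqrt t\,R^{-1/4}+A^3R^2e^{-A/130}+A^9\theta^2\sqrt t.
\]
Now use $\theta=A^{-6}R^{-1/4}$ and $2\le t\le R\le e^{A/1000}$. Each term is $O(A^{-1}(t/R)^{1/4})$ with an absolute constant. Since $A\ge C_0$, a large enough $C_0$ closes the induction. \qed

\section{Proofs of Auxiliary Lemmas}
\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:info}}

A sign with mean $x$ has KL divergence at most $x^2$ from a fair sign. By the chain rule,
\[
D_n\le\sum_{i=1}^n\E\bigl[\E[\eps_i\mid\text{ranks},\eps_1,\dots,\eps_{i-1}]^2\bigr].
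\]
Conditioning on all labels other than $\eps_i$ can only increase each term, and makes the terms equal by symmetry. The upper bound then follows from~\eqref{eq:labels}.

For the lower bound, split the labelled stream into blocks of $4N$ points. By Chebyshev's inequality, a block has at least $N$ points of each label with probability at least $3/4$. If so, apply the oracle test to the first $N$ points of each label. Otherwise accept. This test rejects with probability at least $3/8$. If the labels are replaced by fair signs, its inputs come from the null $(M,M)$, and it rejects with probability at most $\alpha$. The decisions of different blocks are independent, and depend on the data only through ranks and labels. Data processing and~\eqref{eq:binary} give the claim. Taking $n=4N$ gives $N\ge L/80$. \qed

\subsection{Proof of Lemma~\ref{lem:sdpi}}

Let $\bar p=\E p_S$. Since $\phi$ has mean zero,
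\[
\bar p(y)\,\E[\phi(S)\mid Y=y]=\E\Bigl[\phi(S)\bigl(\sqrt{p_S(y)}-\sqrt{\bar p(y)}\bigr)\bigl(\sqrt{p_S(y)}+\sqrt{\bar p(y)}\bigr)\Bigr].
\]
By Cauchy--Schwarz, the square of this is at most $4\bar p(y)\,\E[\phi(S)^2(\sqrt{p_S(y)}-\sqrt{\bar p(y)})^2]$. Dividing by $\bar p(y)$ and summing over $y$ gives the bound $4\,\E[\phi(S)^2d_H^2(p_S,\bar p)]$. The triangle inequality and convexity give $d_H^2(p_s,\bar p)\le2\kappa(s)+2\E\kappa(S)$. \qed

\subsection{Proof of Lemma~\ref{lem:window}}

Let $n_B\sim\mathrm{Poi}(\mu_B)$ be the number of training points in $B$, and let $g_B$ be the value of the witness there. Different bins are independent. Given $n_B>0$, the variable $g_B$ has mean $\bar f_B$ and variance at most $1/n_B$. Since $\E[\one\{n_B>0\}/n_B]\le\min\{\mu_B,1,2/\mu_B\}$,
\[
\E g_B=(1-e^{-\mu_B})\bar f_B,\qquad
\Var g_B\le3\min\{\mu_B,1/\mu_B\},
\]
\[
\E g_B^2\le\min(1,\mu_B)\bar f_B^2+\min\{1,2/\mu_B\}.
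\]
Put $X=\sum_B\mu_B\bar f_Bg_B$ and $Y=\sum_B\mu_Bg_B^2$. Then $\E X\ge s/2$, $\Var X\le3s$ and $\E Y\le s+2v$. We may assume $s\ge512$. With probability at least $3/4$, we have $X\ge s/4$ and $Y\le16(s+v)$. Condition on such a witness.

Choose a power of two $\lambda$ with
\[
\frac s{256(s+v)}<\lambda\le\frac s{128(s+v)}.
\]
Since $s+v\le2m$, it is one of the available stakes. Use $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. The logarithm of the product indexed by $(i',\lambda)$ is then at least a compound Poisson sum with mean $\lambda X-\lambda^2Y\ge\lambda s/8$ and variance at most $4\lambda^2Y\le\lambda s/2$. This sum is at least $\lambda s/16$ except with probability $128/(\lambda s)$. Finally, $\lambda s\ge\min\{s,s^2/v\}/512\ge512u$ when $C$ is large. So the product is at least $e^u$ with overall probability at least $9/16$. \qed

\subsection{Proof of Lemma~\ref{lem:loud}}

We first find $J$, $\ell\in[\theta,|J|]$ and $\theta'\ge\theta$ such that
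\begin{equation}
\label{eq:loud}
\bigl(F(x)-F(y)\bigr)^2\le\theta'|x-y|\ \text{ on }J,\qquad\en_\ell(J)\ge\frac{\theta'}{512}\sqrt{|J|/\ell}.
\end{equation}
If~\eqref{eq:q1} holds on the given interval, take $\theta'=\theta$ and any violation of~\eqref{eq:q2}. It must have $1\le\ell<|J|$.

Otherwise, let $\theta'>\theta$ be the maximum of $(F(x)-F(y))^2/|x-y|$. Let $J$ be the interval between two points attaining it, and put $\ell=|J|$. Since $|f|\le1$, we have $\ell\ge\theta'$. If $x,y\in J$ lie within $\ell/16$ of opposite endpoints, then $|F(x)-F(y)|\ge\frac12\sqrt{\theta'\ell}$. Integrating over such pairs gives~\eqref{eq:loud}.

For a Poisson process of rate $\nu$, pairs of consecutive points $x<y$ have intensity $\nu^2e^{-\nu(y-x)}$. So $\E T\gtrsim\en_\ell(J)\gtrsim\theta'$. For two gaps with no common endpoint, the joint intensity is the product of the two intensities. Such pairs contribute at most $(\E T)^2$ to $\E T^2$. Each term of $T$ is at most $\theta'$, so equal or adjacent gaps contribute at most $3\theta'\E T$. Thus $\E T^2\lesssim(\E T)^2$. The Paley--Zygmund inequality and~\eqref{eq:loud} finish the proof. \qed

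\subsection{Proof of Lemma~\ref{lem:nolabels}}

\paragraph{Integration by parts.} Fix $\sigma$ and a cell $B=[z,z']$ of $\Pi_b$. For $x\in B$, let $\delta(x)$ be the distance to the nearer endpoint, and put $w(x)=\sqrt{1+\delta(x)}$. Let $\widetilde F$ be any Lipschitz function that agrees with $F$ at $z$ and $z'$, and put $G=F-\widetilde F$.

Suppose that $U=x\in B$ and that $r$ other points lie in $B$. The number $V$ of them to the left of $U$ is binomial with parameters $r$ and $(x-z)/|B|$. Call its mass function $p_v(x)$. Given $\mc H_b$, the density of $U$ is proportional to $p_V$. Since $G$ vanishes at both endpoints, $\int_BG'p_v=-\int_BGp_v'$. So on $\{U\in B\}$,
\[
f_b=\E\Bigl[\widetilde F'(U)-G(U)\frac{p_V'(U)}{p_V(U)}\Bigm|\mc H_b\Bigr].
\]
The binomial Fisher information is
\[
\sum_v\frac{p_v'(x)^2}{p_v(x)}=\frac r{(x-z)(z'-x)}\le\frac{2r}{|B|\,\delta(x)}.
\]
The count $r$ is independent of $U$ and has mean at most $2A|B|$. Jensen's inequality gives
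\begin{equation}
\label{eq:fisher}
t\,\E[f_b^2\one\{U\in B\}\mid\sigma]\lesssim A\int_B\Bigl(\widetilde F'(x)^2+\frac{G(x)^2}{\delta(x)}\Bigr)dx.
\end{equation}

\paragraph{Choice of $\widetilde F$.} Put $h=|B|/2\ge1$ and $p=\lceil\sqrt h\rceil$, so that $h/p^2\in[1/4,1]$. Cut $B$ at distances $h(i/p)^2$ from each endpoint, for $1\le i\le p$. Each piece has length $\asymp w(x)$ at each of its points $x$. Draw a node uniformly from the middle third of each piece. Let $\widetilde F$ interpolate $F$ linearly at these nodes and at $z,z'$.

If $x$ lies between consecutive random nodes $\xi<\xi'$, then $\xi'-\xi\asymp w(x)$ and $\delta(x)\asymp w(x)^2$. Therefore
\[
\widetilde F'(x)^2+\frac{G(x)^2}{\delta(x)}\lesssim\frac{(F(x)-F(\xi))^2+(F(x)-F(\xi'))^2}{w(x)^2}.
\]
If $x$ lies between $z$ and the first random node $\xi$, then $\xi-z\in[1/12,1]$ and $G(x)=F(x)-F(z)-(x-z)\widetilde F'(x)$. Therefore
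\[
\widetilde F'(x)^2+\frac{G(x)^2}{\delta(x)}\lesssim(F(x)-F(\xi))^2+\frac{(F(x)-F(z))^2}{|x-z|}.
\]
The same holds at $z'$. Average~\eqref{eq:fisher} over the nodes and sum over cells. This gives $t\|f_b\|_2^2\lesssim A\,\E[T_1+T_2]$, where, for an absolute constant $C_1\ge1$,
\begin{align*}
T_1&=\int_J\frac1{w(x)^3}\int_{y\in J,\ |y-x|\le C_1w(x)}(F(x)-F(y))^2\,dy\,dx,\\
T_2&=\sum_{z\in\Pi_b\cup\partial J}\ \int_{x\in J,\ |x-z|\le1}\frac{(F(x)-F(z))^2}{|x-z|}\,dx.
\end{align*}

\paragraph{Bound on $T_1$.} Group the points $x$ by the power of two $\ell$ with $\ell/2<C_1w(x)\le\ell$. Then $1\le\ell\lesssim\sqrt t$ and $\delta(x)\le\ell^2$. There are two cases.

If $x$ is within $\ell^2$ of $\partial J$, then $x$ and $y$ lie in one of two end intervals of $J$ of length at most $2\ell^2$. By~\eqref{eq:q2}, these points contribute $O(\theta\sqrt\ell)$. Otherwise, $x$ is within $\ell^2$ of $\sigma+b\mathbb Z$. For each fixed $x$, this has probability at most $\min\{1,2\ell^2/b\}$. Applying~\eqref{eq:q2} to $J$,
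\[
\E T_1\lesssim\sum_\ell\Bigl(\theta\sqrt\ell+\min\{1,\ell^2/b\}\,\theta\sqrt{t/\ell}\Bigr)\lesssim\theta t^{1/4}+\theta\sqrt t\,b^{-1/4}.
\]

\paragraph{Bound on $T_2$.} By~\eqref{eq:q1}, the endpoints of $J$ contribute at most $2\theta$. For $|u|\le1$, put
\[
\Omega(u)=\int_{\{z:\,[z-2,z+2]\subset J\}}(F(z+u)-F(z))^2\,dz.
\]
The points of $\Pi_b$ contribute at most $b^{-1}\int_{-1}^1\Omega(u)|u|^{-1}du$ in expectation. By~\eqref{eq:q1}, $\Omega(u)\le\theta t|u|$. Also,
\[
(F(z+u)-F(z))^2\le2(F(z+u)-F(y))^2+2(F(y)-F(z))^2.
\]
Averaging over $y\in[z-1,z+1]$ gives $\Omega(u)\lesssim\en_2(J)\le\theta\sqrt t$. Use the first bound for $|u|\le1/t$ and the second elsewhere. Since $\log t\le A$, we get $\E T_2\lesssim\theta+A\theta\sqrt t/b$.

As $b<2t$, both $\E T_1$ and $\E T_2$ are $O(A\theta\sqrt t\,b^{-1/4})$. \qed

\subsection{Proof of Lemma~\ref{lem:finest}}

Condition on $\mc H_2$. Let $B$ be the cell containing $U$, so that $2\le|B|<6$. Suppose that it contains $r$ points $U_1<\dots<U_r$, with labels $y_1,\dots,y_r$, and that $U=U_i$. Put $\omega_B=\max_BF-\min_BF$.

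The labels have density $\sum_{S\subset[r]}a_S\prod_{l\in S}y_l$ with respect to the uniform law, where $a_S=\E\prod_{l\in S}f(U_l)$. We claim that
\begin{equation}
\label{eq:fourier}
|a_S|\le(r\omega_B)^{|S|}.
\end{equation}
The positions have density $r!/|B|^r$ on the ordered simplex. Fix the positions outside $S$. A maximal run of $q$ consecutive indices in $S$ lies between two fixed positions or endpoints $x<x'$. Integrating over this run gives $(F(x')-F(x))^q/q!$, which is at most $\omega_B^q$ in absolute value. The remaining simplex has volume $|B|^{r-|S|}/(r-|S|)!$. Hence $|a_S|\le(r\omega_B/|B|)^{|S|}$, which gives~\eqref{eq:fourier}.

Put $\zeta=r^2\omega_B$ and suppose first that $\zeta\le1/4$. Then $(1+r\omega_B)^r-1\le2\zeta$. We have $f_2=a_{\{i\}}$ and $|a_{\{i\}}|\le\zeta$. By~\eqref{eq:fourier},
\[
\E[f(U)\mid\mc G_2]=\E[y_i\mid\mc G_2]=\frac{a_{\{i\}}+\eta_1}{1+\eta_2},\qquad|\eta_1|\le2\zeta^2,\quad|\eta_2|\le2\zeta.
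\]
Here $\eta_1$ collects the larger sets containing $i$, and $\eta_2$ collects the nonempty sets not containing $i$. So this conditional mean differs from $f_2$ by at most $8\zeta^2$. If $\zeta>1/4$, the difference is at most $2\le32\zeta^2$. Given $\sigma$ and $U\in B$, the count $r-1$ is binomial with mean at most $12A$, so $\E r^8\lesssim A^8$. Thus
\begin{equation}
\label{eq:osc}
t\,\bigl\|\E[f(U)\mid\mc G_2]-f_2\bigr\|_2^2\lesssim A^8\,\E\sum_B\omega_B^4.
\end{equation}

Let $\bar F$ be the mean of $F$ on $B$. Some $x_0\in B$ has $|F(x_0)-\bar F|\ge\omega_B/2$. By~\eqref{eq:q1}, we have $|F-\bar F|\ge\omega_B/4$ on the part of $B$ within distance $\omega_B^2/(16\theta)$ of $x_0$, and this distance is at most $|B|/16$. Therefore
\[
\frac{\omega_B^4}{256\,\theta}\le\int_B(F-\bar F)^2=\frac{6^3\,\en_6(B)}{2|B|}.
\]
Summing over cells gives $\sum_B\omega_B^4\lesssim\theta\,\en_6(J)\le\theta^2\sqrt t$. With~\eqref{eq:osc}, this proves the lemma. \qed

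\end{document}
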